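\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[hyphens]{url}
\usepackage{hyperref}

\renewcommand{\O}{\mathscr{O}}
\renewcommand{\H}{\mathrm{H}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Fp}{\mathbf{F}_p}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\colim}{\varinjlim}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\sph}{Sph}
\newcommand{\stk}[1]{\cite[Tag~#1]{stacks}}

\newtheorem{theorem}{Theorem}[subsection]
\renewcommand{\thetheorem}{%
  \ifnum\value{subsection}>0 \thesubsection\else\thesection\fi.\arabic{theorem}}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
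\newtheorem*{introthm}{Theorem~\ref{thm:main}}
\newtheorem*{introcor}{Corollary~\ref{cor:B}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mainstatement}{Let $p$ be a prime, $A$ an $\Fp$-algebra, and
$I\subseteq A$ an ideal for which $(A,I)$ is Henselian. If $X$ is proper over $A$
and $\G$ is a quasi-coherent $\O_X$-module, then pullback to the $I$-adic
Henselization $X^h$ induces isomorphisms
\[ \H^j(X,\G)\xrightarrow{\ \sim\ }\H^j(X^h,\G^h)\qquad(j\ge 0). \]}
\newcommand{\Bstatement}{If $(A,I)$ is a Henselian pair over $\Fp$ and $\G$ is
quasi-coherent on $\spec(A)$, then $\H^j(\sph(A,I),\G^h)=0$ for every $j>0$.}

\title{Henselian GAGA via Frobenius at the generic point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A proper scheme over a Henselian pair $(A,I)$ can be Henselized along the closed
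subscheme defined by $I$. Devadas proved that in characteristic $p>0$ this does not
change the cohomology of any quasi-coherent sheaf.

We give a short proof of this theorem in full generality, using only the Zariski
topology. D\'evissage moves a failure of comparison to a geometric generic point.
There it produces a nonzero solution of $v=aF(v)$, where $F$ is Frobenius and
$a\in I$, and Hensel's lemma shows that no such solution exists. We use neither
\'etale cohomology nor Popescu's theorem, and de Jong's ``Theorem B'' comes out as a
special case.

\noindent\textbf{Keywords:} Henselian schemes, Frobenius, cohomology comparison, GAGA\\
\textbf{MSC:} 14A20, 13J15, 14G17
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the cohomology of a scheme $X$ and that of its Henselization
$X^h$ along a closed subscheme $Z$. The space underlying $X^h$ is $Z$, and its
functions are those defined on \'etale neighborhoods of affine pieces of $Z$. Thus
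$X^h$ lies between $X$ and the formal completion of $X$ along $Z$. For proper $X$,
the example of formal GAGA suggests that $X$ and $X^h$ should have the same
quasi-coherent cohomology. Whether they do depends on the characteristic.

\subsection{Results}

We give a new proof of the main theorem of Devadas \cite[Theorem 3.6.1]{dev}.

\begin{introthm}[Henselian cohomology comparison]
\mainstatement
\end{introthm}

The ring $A$ need not be Noetherian, and neither $X$ nor $\G$ need be finitely
presented.

The proof studies the operator $1-aF$, where $F$ is Frobenius and $a\in I$. It is
bijective on finite modules over a Noetherian Henselian pair, but it has a kernel on
any algebraically closed field in which $a\neq0$. We show that a minimal
counterexample would give a nonzero group on which it behaves in both ways.

The case $X=\spec(A)$ is a theorem of de Jong \cite{djB}, which is an input to the
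proof in \cite{dev}. Here it is a consequence.

\begin{introcor}[``Theorem B'']
\Bstatement
\end{introcor}

\subsection{Motivation and history}

Over a valuation ring, comparison in degree $0$ is due to F.~Kato \cite{kato}. De Jong
showed that comparison fails in degree $1$ for $\P^1$ over a complete discrete
valuation ring of characteristic $0$ \cite{djP}. Gongyo, Kato and Uchiba \cite{gku}
have since shown that Theorem B fails very generally in characteristic $0$. In
characteristic $p$, de Jong deduced Theorem B from Gabber's affine analogue of proper
base change \cite{gabber}.

Devadas's proof of Theorem~\ref{thm:main} first uses Gabber's theorem to move the
problem to the h-\'etale topology of \cite{devfound}. It then passes from proper schemes to
projective space, to products of lines, and to $\P^1$. The last case is settled by
Artin--Popescu approximation and an argument of de Jong with algebraic Laurent series.

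There is also a formal deduction from the general theory of \'etale cohomology. A
quasi-coherent sheaf in characteristic $p$ is a torsion sheaf, so proper base change
over a Henselian pair gives an \'etale comparison, and Gabber's theorem converts this
to a Zariski comparison. All the work then lies inside those two theorems. For
$p$-torsion sheaves in characteristic $p$, Bhatt and Lurie derive proper base change
from their Riemann--Hilbert correspondence \cite[Corollary 10.6.2]{bl}. The argument
below uses none of these results.

\subsection{Dependence on previous work}

Apart from textbook commutative algebra and sheaf theory, we use only the facts stated
in Section~\ref{sec:background}. The deepest of them is the finiteness of coherent
cohomology on a proper scheme. From \cite{dev,devfound} we take only definitions as input.

Several of the ideas are borrowed. The d\'evissage is Grothendieck's
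\cite[\S3.1]{ega3}, and it also appears in \cite{dev}. Taking the integral closure in an
algebraically closed function field is a device of Artin \cite{artin} and Gabber
\cite{gabber}. Lemmas~\ref{lem:hensel} and~\ref{lem:fixed} are elementary cases of the
familiar relation between Frobenius modules and their fixed vectors; see
\cite[Proposition 4.1.1]{katz} and \cite{bl}. Additive equations are also the source of
de Jong's argument for $\P^1$, reproduced in \cite[\S3.5]{dev}. The passage to
non-Noetherian rings follows \cite[\S3.6]{dev}, except that we push the sheaf forward
instead of descending it. Our contribution is the way these are combined in
Proposition~\ref{prop:key}.

\section{Background and previous work}\label{sec:background}

A \emph{pair} $(R,J)$ is a ring with an ideal, and $(R^h,JR^h)$ denotes its
Henselization. All sheaves are sheaves for the Zariski topology.

\begin{proposition}\label{prop:pairs}
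Let $(R,J)$ be a pair.
\begin{enumerate}[(i)]
\item If $(R,J)$ is Henselian, then $J$ lies in the Jacobson radical, and for any \'etale
$R$-algebra $S$, every $R$-algebra map $S\to R/J$ lifts to $S\to R$ \stk{09XI}.
\item The ring $R^h$ is a filtered colimit of \'etale $R$-algebras, hence flat over $R$.
It is Noetherian if $R$ is \cite[Tags 0A02, 0AGV]{stacks}.
\item Henselization commutes with filtered colimits of pairs and with quotients of $R$
\cite[Tags 0A04, 0DYE]{stacks}.
\end{enumerate}
\end{proposition}

\begin{theorem}[{\cite[Th\'eor\`eme 3.2.1]{ega3}}]\label{thm:finite}
If $X$ is proper over a Noetherian ring $A$ and $\F$ is coherent, then each
$\H^j(X,\F)$ is a finite $A$-module.
\end{theorem}

\begin{proposition}[\stk{0A37}]\label{prop:cont}
Let $X=\varprojlim X_\lambda$ be a directed limit of quasi-compact and quasi-separated
schemes with affine transition maps $\pi_{\mu\lambda}$ and projections $\pi_\lambda$.
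Given abelian sheaves $\F_\lambda$ on $X_\lambda$ with compatible maps
$\pi_{\mu\lambda}^{-1}\F_\lambda\to\F_\mu$, we have
\[ \colim\H^j(X_\lambda,\F_\lambda)=\H^j\bigl(X,\colim\pi_\lambda^{-1}\F_\lambda\bigr). \]
In particular, cohomology on a fixed such scheme commutes with filtered colimits.
\end{proposition}

The next statement is needed only to remove the Noetherian hypothesis.

\begin{proposition}[{\cite[Tags 09ZR, 01ZM, 081F]{stacks}}]\label{prop:approx}
A proper $A$-scheme admits a closed immersion into a proper, finitely presented
$A$-scheme. If $A=\colim A_\lambda$ is a filtered colimit, then a proper, finitely
presented $A$-scheme is the base change of a proper scheme over some $A_\lambda$.
\end{proposition}

\begin{definition}
Let $(A,I)$ be a pair, $X$ an $A$-scheme, and $Z=V(I\O_X)$. The
\textbf{$I$-adic Henselization} $X^h$ is the space $Z$ with the sheaf of rings whose value
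on $Z\cap\spec(B)$, for an affine open $\spec(B)\subseteq X$, is the Henselization of
$(B,IB)$. We write $\G^h$ for the pullback of an $\O_X$-module $\G$ along the morphism
of ringed spaces $X^h\to X$. When $(A,I)$ is Henselian we put $\sph(A,I)=\spec(A)^h$.
\end{definition}

Pushforward from a closed subset preserves cohomology, so \emph{we regard sheaves on
$X^h$ as sheaves on $X$ supported on $Z$}. The structure sheaf of $X^h$ becomes an
$\O_X$-algebra $\O_X^h$. By Proposition~\ref{prop:pairs}(iii), its stalk $\O^h_{X,x}$ is
the Henselization of the pair $(\O_{X,x},I\O_{X,x})$, which is the zero ring if
$x\notin Z$. With this convention
\[ \G^h=\G\otimes_{\O_X}\O_X^h, \]
and the comparison map is induced by the map of sheaves $\G\to\G^h$, $g\mapsto g\otimes1$.

\section{Cohomology comparison on proper schemes}

In this section $(A,I)$ is a Henselian pair and $X$ is a proper $A$-scheme. We begin by
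naming the obstruction to comparison.

\begin{definition}
For quasi-coherent $\G$, let
\[ T^j(\G)=\HH^j\bigl(X,[\G\to\G^h]\bigr) \]
be the hypercohomology of the complex of abelian sheaves with $\G$ in degree $0$ and
$\G^h$ in degree $1$. Put $T(\G)=\bigoplus_jT^j(\G)$.
\end{definition}

There is a long exact sequence, natural for additive endomorphisms of this complex,
\begin{equation}\label{eq:les}
\cdots\to T^j(\G)\to\H^j(X,\G)\to\H^j(X,\G^h)\to T^{j+1}(\G)\to\cdots.
\end{equation}
So comparison holds for $\G$ in all degrees if and only if $T(\G)=0$.

\begin{lemma}\label{lem:formal}
\begin{enumerate}[(i)]
\item A short exact sequence of quasi-coherent sheaves gives a long exact sequence of
the groups $T^j$.
\item The functor $T$ commutes with filtered colimits and direct sums.
\item If $\iota\colon Y\to X$ is a closed immersion and $\G$ is quasi-coherent on $Y$,
then $T(\G)=T(\iota_*\G)$.
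\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because $\O_X^h$ is flat over $\O_X$. Part (ii) follows from
Proposition~\ref{prop:cont} and \eqref{eq:les}. For (iii), the map
$(\iota_*\G)^h\to\iota_*(\G^h)$ is an isomorphism on stalks, since Henselization commutes
with quotients.
\end{proof}

\subsection{Overview}

The proof that $T$ vanishes in characteristic $p$ has three steps.
\begin{enumerate}[(I)]
\item Over a Noetherian base, a minimal counterexample $X$ is integral, and $T(\G)$ depends
only on the generic stalk of $\G$ (Section~\ref{sec:red}).
\item Let $k$ be an algebraic closure of the function field. Computing $T(\ul k)$ from the
integral closure of $\O_X$ in $k$ shows that $1-aF$ is injective on it. Computing it from
$k$ itself shows that $1-aF$ has a kernel unless $T(\ul k)=0$ (Section~\ref{sec:frob}).
\item A limit argument removes the Noetherian hypothesis (Section~\ref{sec:nonnoeth}).
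\end{enumerate}

\subsection{Reduction to the generic point}\label{sec:red}

When $X$ is integral, we write $\eta$ for its generic point, $K$ for its function field,
and $k$ for an algebraic closure of $K$. For a $K$-vector space $W$, the constant sheaf
$\ul W$ is quasi-coherent. Consider the condition
\begin{equation}\label{eq:star}\tag{$*$}
T(\G)=0\ \text{ for every quasi-coherent $\G$ with }\G_\eta=0.
\end{equation}
Under \eqref{eq:star}, Lemma~\ref{lem:formal}(i) applied to the kernel and cokernel of
$\G\to\ul{\G_\eta}$ shows that this map induces an isomorphism
\begin{equation}\label{eq:generic}
T(\G)\xrightarrow{\ \sim\ }T(\ul{\G_\eta})
\end{equation}
for every quasi-coherent $\G$.

\begin{proposition}\label{prop:red}
Suppose that $A$ is Noetherian and that $T$ is nonzero on some quasi-coherent sheaf on
$X$. Then $X$ has an integral closed subscheme on which \eqref{eq:star} holds and
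$T(\ul k)\neq0$.
\end{proposition}

\begin{proof}
Replace $X$ by a closed subscheme that is minimal among those on which $T$ is not
identically zero. By Lemma~\ref{lem:formal}(iii), $T$ now vanishes on every quasi-coherent
sheaf killed by a nonzero coherent ideal.

The scheme $X$ is nonempty. If it were not integral, there would be nonzero coherent ideals
with $\J_1\J_2=0$. For every $\G$, the functor $T$ would then vanish on $\J_2\G$ and on
$\G/\J_2\G$, hence on $\G$. So $X$ is integral.

A quasi-coherent sheaf with zero generic stalk is the filtered union of its coherent
subsheaves, each of which has nonzero annihilator. This gives \eqref{eq:star}. By
\eqref{eq:generic}, every $T(\G)$ is therefore a direct sum of $\dim_K\G_\eta$ copies of
$T(\ul K)$. Hence $T(\ul K)\neq0$, and so $T(\ul k)\neq0$.
\end{proof}

\subsection{Frobenius at the generic point}\label{sec:frob}

We now work over $\Fp$ and write $F$ for the $p$-th power map of any ring or sheaf of rings.

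\begin{proposition}\label{prop:key}
Suppose that $A$ is a Noetherian $\Fp$-algebra and that $X$ is integral and satisfies
\eqref{eq:star}. Then $T(\ul k)=0$.
\end{proposition}

We need two lemmas. An additive endomorphism $\varphi$ of an $R$-module is called
\emph{$p$-linear} if $\varphi(rm)=r^p\varphi(m)$ for all $r$ and $m$.

\begin{lemma}\label{lem:hensel}
Let $(R,J)$ be a Noetherian Henselian pair over $\Fp$, and let $\varphi$ be a $p$-linear
endomorphism of a finite $R$-module $M$. For every $a\in J$, the map $1-a\varphi$ is
bijective on $M$.
\end{lemma}

\begin{proof}
Suppose $m=a\varphi(m)$. Then $m\in a^nM$ implies $m\in a^{pn+1}M$, so $m$ lies in
$\bigcap_na^nM$. This is zero by Krull's intersection theorem, which proves injectivity.

Choose generators $e_1,\dots,e_r$ of $M$ and write $\varphi(e_j)=\sum_ic_{ij}e_i$. The
map $1-a\varphi$ sends $\sum_it_ie_i$ to a given element $\sum_ib_ie_i$ provided that
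\[ t_i-a\sum_jc_{ij}t_j^p=b_i\qquad(1\le i\le r). \]
The Jacobian matrix of this system is the identity, so the system defines an \'etale
$R$-algebra. Modulo $J$ it has the solution $t_i=b_i$. By Proposition~\ref{prop:pairs}(i)
it has a solution in $R$.
\end{proof}

\begin{lemma}\label{lem:fixed}
Let $k$ be an algebraically closed field of characteristic $p$, and let $S$ be a filtered
colimit of \'etale $k$-algebras. Then multiplication
$k\otimes_{\Fp}S^{F=1}\to S$ is bijective.
\end{lemma}

\begin{proof}
Both sides commute with filtered colimits. An \'etale $k$-algebra is $k^n$ for some
$n\ge0$, and then $S^{F=1}=\Fp^{\,n}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
If $I\O_X=0$, then $\O_X^h=\O_X$ and $T$ vanishes identically. Otherwise fix $a\in I$ whose
image in $K$ is nonzero. For every quasi-coherent $\O_X$-algebra $\B$, the additive operator
\[ \psi=1-aF \]
acts on the complex $[\B\to\B^h]$, and hence on $T(\B)$, functorially in the algebra $\B$.

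\medskip\noindent\emph{Step 1: $\psi$ is bijective on $T(\ul k)$.}
First let $\B$ be a coherent $\O_X$-algebra. Each $\H^j(X,\B)$ is a finite $A$-module by
Theorem~\ref{thm:finite}, and $F$ acts on it $p$-linearly. So $\psi$ is bijective on
$\H^j(X,\B)$ by Lemma~\ref{lem:hensel}. Each stalk of $\B^h$ is a finite module over the
Noetherian Henselian pair $(\O^h_{X,x},I\O^h_{X,x})$. By the same lemma, $\psi$ is an
automorphism of the sheaf $\B^h$. The five lemma applied to \eqref{eq:les} shows that $\psi$
is bijective on $T(\B)$.

Now let $\O^+\subseteq\ul k$ be the integral closure of $\O_X$. It is quasi-coherent, so it is
the filtered union of its coherent subsheaves. By integrality, each of these generates a
coherent subalgebra. Thus $\O^+$ is a filtered union of coherent $\O_X$-algebras, and $\psi$ is
bijective on $T(\O^+)$ by Lemma~\ref{lem:formal}(ii). The generic stalk of $\O^+$ is $k$, so
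by \eqref{eq:generic} the inclusion of algebras $\O^+\subseteq\ul k$ induces an isomorphism
$T(\O^+)\simeq T(\ul k)$. This isomorphism commutes with $\psi$.

\medskip\noindent\emph{Step 2: if $\psi$ is injective on $T(\ul k)$, then $T(\ul k)=0$.}
The stalks of $\ul k$ and $\ul k^h$ at $x$ are $k$ and $k\otimes_{\O_{X,x}}\O^h_{X,x}$. Both
are filtered colimits of \'etale $k$-algebras, by Proposition~\ref{prop:pairs}(ii). Let $E$ be
the subcomplex of $[\ul k\to\ul k^h]$ consisting of the sections fixed by $F$.
Lemma~\ref{lem:fixed}, applied to stalks, gives an isomorphism of complexes
\[ k\otimes_{\Fp}E\xrightarrow{\ \sim\ }[\ul k\to\ul k^h]. \]
Under it, $\psi$ corresponds to $\theta\otimes1$, where $\theta$ is the $\Fp$-linear
endomorphism $c\mapsto c-ac^p$ of $k$. Hypercohomology on $X$ commutes with direct sums, and
hence with tensoring by an $\Fp$-vector space. Therefore
\[ T^j(\ul k)=k\otimes_{\Fp}\HH^j(X,E),\qquad \psi(c\otimes v)=(c-ac^p)\otimes v. \]
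Since $k$ is algebraically closed and $a\neq0$ in $k$, there is $c\in k^\times$ with
$ac^{p-1}=1$. Then $\psi(c\otimes v)=0$ for every $v\in\HH^j(X,E)$. Injectivity of $\psi$
forces $\HH^j(X,E)=0$ for all $j$, so $T(\ul k)=0$.
\end{proof}

\begin{theorem}\label{thm:noeth}
If $A$ is a Noetherian $\Fp$-algebra, then $T(\G)=0$ for every quasi-coherent sheaf $\G$ on $X$.
\end{theorem}

\begin{proof}
Otherwise the subscheme given by Proposition~\ref{prop:red} contradicts
Proposition~\ref{prop:key}.
\end{proof}

\subsection{Non-Noetherian comparison}\label{sec:nonnoeth}

It remains to pass to a limit.

\begin{theorem}[Henselian cohomology comparison]\label{thm:main}
\mainstatement
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:approx} and Lemma~\ref{lem:formal}(iii), we may assume that $X$ is
finitely presented over $A$. Let $R_\lambda$ run through the finitely generated
$\Fp$-subalgebras of $A$, and let $(A_\lambda,I_\lambda)$ be the Henselization of
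$(R_\lambda,I\cap R_\lambda)$. By Proposition~\ref{prop:pairs}, these are Noetherian Henselian
pairs with colimit $(A,I)$. By Proposition~\ref{prop:approx}, $X$ is the base change of a
proper scheme $X_0$ over some $A_0$ in this system.

For $\lambda\ge0$ put $X_\lambda=X_0\otimes_{A_0}A_\lambda$. The projection
$\pi_\lambda\colon X\to X_\lambda$ is affine, so $\G_\lambda=\pi_{\lambda*}\G$ is quasi-coherent.
By Lemma~\ref{lem:limit} below, the comparison map for $\G$ is the colimit of the comparison
maps for the $\G_\lambda$. These are isomorphisms by Theorem~\ref{thm:noeth}.
\end{proof}

\begin{corollary}[``Theorem B'']\label{cor:B}
\Bstatement
\end{corollary}

\begin{proof}
Take $X=\spec(A)$ in Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
Comparison follows over an arbitrary Henselian pair for any quasi-coherent $\G$ killed by a
positive integer. Indeed, $\G$ has a finite filtration in which each quotient is killed by some
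prime $p$. Such a quotient is a sheaf on $X\otimes\Fp$, which is proper over the Henselian pair
$(A/pA,I(A/pA))$. Now apply Theorem~\ref{thm:main} and Lemma~\ref{lem:formal}.
\end{remark}

\section*{Appendix: Limits}
\addcontentsline{toc}{section}{Appendix: Limits}
\setcounter{theorem}{0}
\renewcommand{\thetheorem}{A.\arabic{theorem}}

\begin{lemma}\label{lem:limit}
Let $(A,I)=\colim_{\lambda\ge0}(A_\lambda,I_\lambda)$ be a directed colimit of pairs, and let
$X_0$ be a proper $A_0$-scheme with base changes $X_\lambda$ and $X$ to $A_\lambda$ and $A$.
For $\G$ quasi-coherent on $X$, let $\G_\lambda$ be its direct image under
$\pi_\lambda\colon X\to X_\lambda$, and let $\G_\lambda^h$ be the $I_\lambda$-adic Henselization
of $\G_\lambda$. Then, compatibly with the comparison maps,
\[ \H^j(X,\G)=\colim\H^j(X_\lambda,\G_\lambda),\qquad
   \H^j(X,\G^h)=\colim\H^j(X_\lambda,\G_\lambda^h). \]
\end{lemma}

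\begin{proof}
Adjunction and the functoriality of Henselization give compatible transition maps for the
systems $(\G_\lambda)$ and $(\G_\lambda^h)$. By Proposition~\ref{prop:cont}, it suffices to show
that the natural maps
\[ \colim\pi_\lambda^{-1}\G_\lambda\to\G,\qquad \colim\pi_\lambda^{-1}\G_\lambda^h\to\G^h \]
are isomorphisms on stalks.

Let $x\in X$ have images $x_\lambda\in X_\lambda$. Choose an affine neighborhood of $x_0$, with
preimages $\spec(B_\lambda)\subseteq X_\lambda$ and $\spec(B)\subseteq X$, so that
$B=\colim B_\lambda$. Let $\mathfrak p_\lambda$ and $\mathfrak p$ be the primes corresponding to
$x_\lambda$ and $x$, and put $M=\G(\spec(B))$. Then $(\G_\lambda)_{x_\lambda}$ is the localization
of $M$ at $B_\lambda\setminus\mathfrak p_\lambda$. The images of these sets exhaust
$B\setminus\mathfrak p$, so $\colim(\G_\lambda)_{x_\lambda}=M_{\mathfrak p}=\G_x$.

Likewise the pair $(\O_{X,x},I\O_{X,x})$ is the colimit of the pairs
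$(\O_{X_\lambda,x_\lambda},I_\lambda\O_{X_\lambda,x_\lambda})$. Hence
$\O^h_{X,x}=\colim\O^h_{X_\lambda,x_\lambda}$ by Proposition~\ref{prop:pairs}(iii). Tensor
products commute with filtered colimits, so $\colim(\G_\lambda^h)_{x_\lambda}=(\G^h)_x$.
\end{proof}

\end{document}
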